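\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Is a Brownian motion skew somewhere?}
\author{Claude}
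\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One trajectory of a Skew Brownian motion in $\RR^d$ is observed at $n$ equally spaced times of $[0,1]$, and the interface at which it is skewed is unknown. We determine the smallest skewness that can be distinguished from zero. For an interface of H\"older regularity $\beta>1$, its exact order is $n^{-(\beta-1)/(4\beta)}$ multiplied by $(\log n)^{-1}$ if $d=2$, and by $(\log n)^{-1/(2d-2)}$ if $d\geq3$. The power of $n$ does not depend on the dimension, and the logarithmic gain is due to the thick points of the trajectory. The threshold is attained by a test that uses neither $\beta$ nor the likelihood, and that keeps its level under unknown bounded drift and volatility. On the line, the threshold is $n^{-1/4}\sqrt{\log n}$ and we compute the optimal limiting power. We give an application to habitats with an unknown border.
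\end{abstract}

\noindent\textbf{Keywords: } Skew Brownian motion, unknown interface, minimax testing, thick points.

\section{Introduction}

The Skew Brownian motion (SBm) is the basic model for a particle that diffuses through a permeable barrier. If the barrier is the boundary $\Gamma$ of an open set $\Omega\subset\RR^d$, the SBm started at the origin is described by
\begin{equation}\label{eq:sde}
X_t=B_t+\theta\int_0^t\nu(X_s)\vd\ell^\Gamma_s .
\end{equation}
Here $B$ is a Brownian motion, $\nu$ is the unit normal pointing into $\Omega$, $\ell^\Gamma$ is the symmetric local time of $X$ on $\Gamma$, and $\theta\in(-1,1)$ is the \emph{skewness parameter}. We refer to \cite{harrison,lejay} for $d=1$ and to \cite{portenko,atar,shin} for higher dimensions.

The problem of testing $\theta=0$ from the sample $X_{1/n},X_{2/n},\dots,X_1$ was raised by A.~Lejay, E.~Mordecki and S.~Torres \cite{lmt}, who wished to know whether the border between two habitats affects the motion of an animal. For $d=1$ and a barrier at a known point, they found that the maximum likelihood estimator is mixed normal with rate $n^{1/4}$ when $\theta=0$. Consistency for all $\theta$ was proved in \cite{lmt2}, and the limit theorem for all $\theta$ by A.~Lejay and S.~Mazzonetto \cite{lm}, building on \cite{mazzonetto}. Unknown barriers have been studied in two neighbouring models. J.~Brutsche, A.~Rohde and S.~Hahn \cite{br,bhr} estimate the point at which the volatility of a scalar diffusion jumps, and A.~Van Werde and J.~Sanders \cite{vws} recover planar curves on which a Brownian motion is reflected for a while before it crosses. These works locate a barrier of fixed strength that is assumed to exist.

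In this paper we return to the question of existence, in any dimension, when neither the position nor the shape of $\Gamma$ is known. The quadratic variation of \eqref{eq:sde} says nothing about $\Gamma$, so the interface can be seen only through the skewness that is being tested. We know of no earlier optimality result for this problem, even on the line.

Our main result is that, for an interface of regularity $\beta>1$, the smallest detectable skewness has the exact order
\begin{equation}\label{eq:rate}
\eps_n=
\begin{cases}
n^{-\frac{\beta-1}{4\beta}}\,(\log n)^{-1}&\text{if }d=2,\\[3pt]
n^{-\frac{\beta-1}{4\beta}}\,(\log n)^{-\frac1{2(d-1)}}&\text{if }d\geq3.
\end{cases}
\end{equation}
Ignorance of the interface thus costs a power of $n$, and this power is the same in all dimensions $d\geq2$. The logarithms are gains: the optimal test finds a small piece of the interface near which the trajectory has spent an exceptionally long time. On the line the cost is only a factor $\sqrt{\log n}$, and there we obtain the exact constant.

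Several ideas are borrowed. Scanning over a net of shapes is classical for independent Gaussian data \cite{adh,acd}, and so are lower bounds through the overlap of two random alternatives \cite{ingster,achz}. Points of exceptional occupation are the thick points of \cite{dprz1,dprz2,daviaud}; we prove the weak form of their existence that we need. The main difficulty is the lower bound. The transition density is not explicit, the trajectory itself decides which parts of the interface are seen, and a second moment computation must allow for thick points without being dominated by still thicker ones. We use local nondeterminism in the sense of S.~Berman \cite{berman}, and a selection of balls inspired by eigenvalue counting for Schr\"odinger operators \cite{fefferman}.

Section~\ref{sec:main} contains the main theorem and the study of the test. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:line} treats the line. Section~\ref{sec:appl} gives the application and Section~\ref{sec:concl} concludes. The Appendix states the published results on which we rely.

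\section{The detection threshold}\label{sec:main}

Let $d\geq2$, $D=d-1$, and write $x=(x',x_d)\in\RR^D\times\RR$. Fix $\beta>1$ and $M\geq2$.

\begin{definition}
The class $\cS(\beta,M)$ consists of the open sets $\Omega\subset\RR^d$ whose boundary $\Gamma$ is nonempty and has the following property. For every $z\in\Gamma$, after permuting the coordinates and changing their signs, $\Omega$ coincides in the ball $B(z,1/M)$ with a set $\{x_d>f(x')\}$. The partial derivatives of $f\colon\RR^D\to\RR$ of orders $1,\dots,\lceil\beta\rceil-1$ are bounded by $M$, and those of order $\lceil\beta\rceil-1$ are H\"older continuous with exponent $\beta-\lceil\beta\rceil+1$ and constant $M$.
\end{definition}

Every bounded domain with a $C^\beta$ boundary is in this class for $M$ large. Given measurable functions $a,\rho\colon\RR^d\to[1/M,M]$, consider the diffusion with generator
\begin{equation}\label{eq:gen}
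\frac1{2\rho}\nabla\cdot(a\nabla\,\cdot\,),
\end{equation}
that is, with Dirichlet form $\frac12\int a|\nabla u|^2\vd x$, $u\in H^1(\RR^d)$, on $L^2(\rho\vd x)$. We define the SBm \eqref{eq:sde} as the case where $a=\rho=1+\theta$ on $\Omega$ and $a=\rho=1-\theta$ elsewhere. Its law from $X_0=0$ is $\PP_{\theta,\Omega}$, and $\PP_0$ is the Wiener measure.

A test is a function $T_n$ of $(X_{i/n})_{i\leq n}$ with values in $\{0,1\}$, the value $1$ meaning that $\theta=0$ is rejected. As in \cite{lmt}, one can only hope for a correct rejection on the event
\[
A=\{X_t\in\Gamma\text{ for some }t\leq1\}.
\]

\begin{theorem}\label{thm:1}
Let $\eps_n$ be given by \eqref{eq:rate}. There are constants $0<c_*<C_*$, depending only on $d$, $\beta$ and $M$, with the following properties.
\begin{itemize}
\item[\rm(a)] There are tests $T_n$, which depend on neither $\beta$ nor $M$, such that $\PP_0(T_n=1)\leq1/n$ and
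\[
\sup_{\Omega\in\cS(\beta,M)}\ \sup_{C_*\eps_n\leq|\theta|\leq1-1/M}\PP_{\theta,\Omega}(T_n=0,\ A)\xrightarrow[n\to\infty]{}0 .
\]
\item[\rm(b)] There are probability measures $\pi_n$ on $\cS(\beta,M)$ such that, if $|\theta_n|\leq c_*\eps_n$, the total variation distance between the laws of the sample under $\int\PP_{\theta_n,\Omega}\,\pi_n(\dd\Omega)$ and under $\PP_0$ tends to $0$, while $\int\PP_{\theta_n,\Omega}(A)\,\pi_n(\dd\Omega)\to1$. In particular, all tests satisfy
\[
\liminf_{n\to\infty}\Big(\PP_0(T_n=1)+\sup_{\Omega\in\cS(\beta,M)}\PP_{\theta_n,\Omega}(T_n=0,\ A)\Big)\geq1 .
\]
\end{itemize}
\end{theorem}

Part (a) follows from Propositions~\ref{prop:level} and~\ref{prop:power}, which hold for more general processes. We call $(\Omega,a,\rho)$ \emph{admissible} if $\Omega\in\cS(\beta,M)$, if $a$ and $\rho$ take their values in $[1/M,M]$, and if there are $M$-Lipschitz functions $a_\pm$ on $\RR^d$ with $a=a_+$ on $\Omega$ and $a=a_-$ elsewhere. We then set
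\[
\theta(z)=\tfrac12\big(a_+(z)-a_-(z)\big),\qquad z\in\Gamma .
\]
For the SBm, this function is the constant $\theta$.

\subsection{Some estimates on the transition density}

Throughout the paper,
\[
N=\sqrt n,\qquad L=\log n,\qquad r=N^{1-1/\beta},\qquad R=rL^{1/D}.
\]
Thus $\eps_n^{-2}=RL$ if $d=2$, and $\eps_n^{-2}=R$ if $d\geq3$.

The proofs are written for $Y_t=NX_{t/n}$, which is observed at the times $0,1,\dots,n$. We keep the names $\Omega,\Gamma,a,\rho$ for the dilated objects. Now $\Gamma$ is a graph in each ball $B(z,N/M)$ with $z\in\Gamma$. The derivatives of order $j$ of its defining function are bounded by $MN^{1-j}$, and the H\"older constant is $MN^{1-\beta}=Mr^{-\beta}$. Off $\Gamma$ we have $|\nabla a|\leq M/N$. The surface measure $\sigma$ of $\Gamma$ satisfies $\sigma(B(x,s))\leq Cs^D(1+s/N)$.

The letters $c,C$ denote positive constants that depend only on $d,\beta,M$ and may change from line to line. Inequalities involving them are asserted for $n$ larger than such a constant. We write $\br{x}=1+|x|$, and $p_t$ for the centred Gaussian density with covariance $t$ times the identity.

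\begin{remark}
The scales have the following meaning. To describe $\Gamma$ within distance $1$ in a ball of radius $s$ takes about $L+(s/r)^D$ bits, of which $L$ give the position and the Taylor polynomial. So $R$ is the largest radius for which the shape costs no more than the position.
\end{remark}

By Theorem~\ref{thm:heat} in the Appendix, $Y$ has a transition density $q_t(x,y)=\bar q_t(x,y)\rho(y)$ with $\bar q$ continuous, and
\begin{equation}\label{eq:gauss}
ct^{-d/2}e^{-C|x-y|^2/t}\leq q_t(x,y)\leq Ct^{-d/2}e^{-c|x-y|^2/t}.
\end{equation}
The strong Markov property at the exit time of a ball then gives
\begin{equation}\label{eq:exit}
\PP_x\Big(\sup_{u\leq t}|Y_u-x|\geq s\Big)\leq Ce^{-cs^2/t}.
\end{equation}
In particular, the event
\[
G_0=\Big\{\sup_{t\leq n}|Y_t|\leq NL\Big\}
\]
has probability tending to $1$, uniformly over admissible triples.

\begin{lemma}\label{lem:dynkin}
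Let $(\Omega,a,\rho)$ be admissible. If $u$ is smooth on $[0,1]\times\RR^d$ and has polynomial growth together with its derivatives, then
\begin{multline*}
\EE_xu(1,Y_1)-u(0,x)=\int_0^1\!\!\int_\Gamma\bar q_s(x,z)\,\theta(z)\,\nu(z)\cdot\nabla u(s,z)\,\sigma(\dd z)\vd s\\
+\int_0^1\!\!\int_{\RR^d\setminus\Gamma}\bar q_s(x,y)\Big(\rho\,\partial_su+\frac a2\Delta u+\frac12\nabla a\cdot\nabla u\Big)(s,y)\vd y\vd s .
\end{multline*}
\end{lemma}

\begin{proof}
Suppose first that $u$ has compact support. For $s>0$, the function $\bar q_s(x,\cdot)$ is in the domain of the generator, hence in $H^1$, and
\[
\frac{\dd}{\dd s}\int\bar q_s\,u\,\rho\vd y=\int\bar q_s\,\partial_su\,\rho\vd y-\frac12\int a\,\nabla\bar q_s\cdot\nabla u\vd y .
\]
Apply the Gauss--Green formula on each side of $\Gamma$ and integrate in $s$. The general case follows by a cut-off and \eqref{eq:gauss}, the surface integral being $O(s^{-1/2})$.
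\end{proof}

The next lemma replaces the explicit density of the one-dimensional SBm.

\begin{lemma}\label{lem:onestep}
Let $Y$ be the SBm with $|\theta|\leq1/2$, and suppose that $\Omega=\{y_d>f(y')\}$ with $f$ $1$-Lipschitz. Set
\[
h_f(x,y)=\frac{q_1(x,y)}{p_1(y-x)}-1,\qquad w_f(x)=e^{-|x_d-f(x')|}.
\]
Then, for all $x$,
\[
\Big(\int h_f(x,y)^4\,p_1(y-x)\vd y\Big)^{1/4}\leq C|\theta|\,w_f(x)^2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:dynkin} with $u(s,\cdot)=p_{1-s}*\varphi$, $\varphi\in C_c^\infty$, shows that for almost every $y$,
\[
q_1(x,y)-p_1(y-x)=\theta\int_0^1\!\!\int_\Gamma\bar q_s(x,z)\,\nu(z)\cdot\nabla p_{1-s}(z-y)\,\sigma(\dd z)\vd s .
\]
Let $\delta=\dist(\cdot,\Gamma)$. Theorem~\ref{thm:heat} gives $\bar q_s(x,z)\leq Cp_{9s/8}(z-x)$. So, for $z\in\Gamma$ and $s,t\leq1$,
\begin{align*}
\bar q_s(x,z)&\leq Cp_{5s/4}(z-x)\,e^{-c\delta(x)^2},\\
|\nabla p_t(z-y)|&\leq Ct^{-1/2}p_{5t/4}(z-y)\,e^{-c\delta(y)^2/t}.
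\end{align*}
For $t=1-s$, the product of the two Gaussian factors is $p_{5/4}(y-x)$ times a Gaussian density in $z$ with variance $\frac54s(1-s)$. The integral of this density over the Lipschitz graph $\Gamma$ is at most $C(s(1-s))^{-1/2}$. Therefore
\begin{align*}
|q_1(x,y)-p_1(y-x)|&\leq C|\theta|e^{-c\delta(x)^2}p_{5/4}(y-x)\int_0^1\frac{e^{-c\delta(y)^2/(1-s)}}{\sqrt s\,(1-s)}\vd s\\
&\leq C|\theta|e^{-c\delta(x)^2}p_{5/4}(y-x)\Big(1+\log^+\frac1{\delta(y)}\Big).
\end{align*}
Now $p_{5/4}(u)^4/p_1(u)^3=Ce^{-|u|^2/10}$, and $\delta(y)\geq|y_d-f(y')|/2$ for all $y$. We conclude by integrating first in $y_d$ and then in $y'$.
\end{proof}

We also need a weighted form of the moment bound of Kac and Khasminskii.

\begin{lemma}\label{lem:kac}
Let $(Y_i)$ be any Markov chain, $F\geq0$, $u>0$, and $u\geq u_0>0$ on $\{F>0\}$. Suppose that $\EE_x\sum_{i<n}(Fu)(Y_i)\leq\Lambda u(x)$ for all $x\in\{F>0\}\cup\{x_0\}$. Then
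\[
\EE_{x_0}\Big(\sum_{i<n}F(Y_i)\Big)^k\leq k!\,\Lambda^k\,\frac{u(x_0)}{u_0},\qquad k\geq1 .
\]
\end{lemma}

\begin{proof}
The $k$-th power is at most $(k!/u_0)\sum_{i_1\leq\dots\leq i_k<n}F(Y_{i_1})\cdots F(Y_{i_k})u(Y_{i_k})$. Sum over $i_k,\dots,i_1$ in turn, using the Markov property.
\end{proof}

\subsection{A scan test}

Let $n\geq3$. For integers $m,K\geq1$, consider the functions $P+G$ on $[-1,1]^D$, where $P$ is a polynomial of degree less than $m$ with coefficients bounded by $n^2$, and $\|G\|_{C^m}\leq KL^{m/D}$. Let $\mathcal N_{m,K}$ be a $1$-net of minimal size of this set for the uniform norm. Let $\cP_{m,K}$ be the family of pairs $(S,l)$, where $l\in\{1,\dots,d\}$ and
\[
S=\Big\{y:\ |y'-v|_\infty\leq s,\ \Big|y_l-F\Big(\frac{y'-v}s\Big)\Big|\leq K\Big\}.
\]
In this formula $y'$ is the vector of the coordinates other than $y_l$, and the parameters range over $v\in\ZZ^D$ with $|v|\leq2n$, $s\in\{1,\dots,n\}$ and $F\in\mathcal N_{m,K}$. Set
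\begin{gather*}
U(S,l)=\sum_{i<n}\ind_S(Y_i)(Y^l_{i+1}-Y^l_i),\qquad V(S)=\sum_{i<n}\ind_S(Y_i),\\
u_{m,K}=\log\big(2^{m+K+1}n^2|\cP_{m,K}|\big).
\end{gather*}
By Theorem~\ref{thm:entropy}, $u_{m,K}/L$ is bounded by a constant that depends only on $d,m,K$. In other words, each family $\cP_{m,K}$ has polynomial size. The test is
\begin{equation}\label{eq:test}
T_n=\ind\Big\{|U(S,l)|>2\sqrt{u_{m,K}V(S)}\text{ for some }m,K\text{ and }(S,l)\in\cP_{m,K}\Big\}.
\end{equation}

\begin{proposition}\label{prop:level}
Suppose that each coordinate of $X$ has the form $\int_0^tb^l_s\vd s+\mathcal M^l_t$, where $b^l$ is progressively measurable, $|b^l|\leq\frac12\sqrt{\log n}$, and $\mathcal M^l$ is a continuous local martingale with $\dd[\mathcal M^l]_t\leq\dd t$. Then $\PP(T_n=1)\leq1/n$.
\end{proposition}

\begin{proof}
Let $(\xi_i)$ be adapted, with $\EE[e^{t\xi_{i+1}}\mid\mathcal F_i]\leq e^{\varsigma^2t^2/2}$ for all real $t$. Then, for $u>0$,
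\begin{equation}\label{eq:selfnorm}
\PP\Big(\Big|\sum_{i<n}\ind_S(Y_i)\xi_{i+1}\Big|>\varsigma\sqrt{2uV(S)}\Big)\leq2ne^{-u}.
\end{equation}
Indeed, $\exp(t\sum\ind_S(Y_i)\xi_{i+1}-\varsigma^2t^2V(S)/2)$ has mean at most $1$. On each event $\{V(S)=j\}$, $1\leq j\leq n$, use Markov's inequality with $t=\pm\varsigma^{-1}\sqrt{2u/j}$.

Apply \eqref{eq:selfnorm} with $\varsigma=1$ and $u=u_{m,K}$ to the martingale part of $U(S,l)$. The drift contributes at most $\frac12\sqrt L\,V(S)/N\leq\frac12\sqrt{u_{m,K}V(S)}$, and $\sqrt2+\frac12<2$. Hence $\PP(T_n=1)\leq\sum_{m,K}2^{-m-K}/n=1/n$.
\end{proof}

\begin{proposition}\label{prop:power}
There is a constant $C_*$ such that $\PP(T_n=0,\ A)\to0$, uniformly over the diffusions \eqref{eq:gen} with $(\Omega,a,\rho)$ admissible and either $\inf_\Gamma\theta\geq C_*\eps_n$ or $\sup_\Gamma\theta\leq-C_*\eps_n$.
\end{proposition}

We prove this proposition after two lemmas.

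\subsection{Thick points and the power of the test}

For $z\in\Gamma$, let
\[
Q(z)=\{y:\ |y-z|\leq R,\ \dist(y,\Gamma)\leq1\}.
\]
A trajectory started at $z$ leaves on average about $\eps_n^{-2}$ observations in $Q(z)$. Some of these sets receive $L$ times more.

\begin{lemma}\label{lem:thick}
There is $c>0$ such that, uniformly over admissible triples,
\[
\PP\big(A,\ V(Q(z))<cL\eps_n^{-2}\text{ for all }z\in\Gamma\text{ with }|z|\leq n\big)\xrightarrow[n\to\infty]{}0 .
\]
\end{lemma}

\begin{proof}
We make polynomially many attempts, each of which succeeds with a probability that is a small negative power of $n$.

\emph{One attempt.} Fix $z\in\Gamma$ and put $t=\lceil RN\rceil$. The set $Q(z)$ lies in a strip of bounded height around a graph, and its volume is between $cR^D$ and $CR^D$. By \eqref{eq:gauss},
\[
\PP_y(Y_s\in Q(z))\leq C\min(1,s^{-1/2},R^Ds^{-d/2})
\]
for all $y$ and $s$, and $\PP_y(Y_s\in Q(z))\geq cR^Ds^{-d/2}$ if $|y-z|\leq R$ and $s\geq R^2$. Since $\log(t/R^2)\geq cL$, summation gives, for every $u\in(0,1]$,
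\begin{align}
\sum_{i=0}^{n}\PP_y(Y_{u+i}\in Q(z))&\leq C\eps_n^{-2}\quad\text{for all }y,\label{eq:up}\\
\sum_{i=0}^{t-1}\PP_y(Y_{u+i}\in Q(z))&\geq c\,\eps_n^{-2}\quad\text{if }|y-z|\leq R.\label{eq:low}
\end{align}
Let $\tau$ be a stopping time with $Y_\tau\in\Gamma$ on $\{\tau<\infty\}$. We work on this event, conditionally on the past at time $\tau$. For an integer $1\leq k\leq L$, let $V$ be the number of integers $i\in(\tau,\tau+kt]$ with $Y_i\in Q(Y_\tau)$. As in Lemma~\ref{lem:kac}, \eqref{eq:up} yields $\EE V^{2k}\leq(2k)!\,(C\eps_n^{-2})^{2k}$. In the expansion of $V^k$, keep only the distinct times $\tau<i_1<\dots<i_k$ whose successive gaps are at most $t$. Then \eqref{eq:low} yields $\EE V^k\geq k!\,(c\eps_n^{-2})^k$. By the Paley--Zygmund inequality applied to $V^k$, there are constants $c_1,C_1$ with
\begin{equation}\label{eq:pz}
\PP(V\geq c_1k\eps_n^{-2})\geq e^{-C_1k}.
\end{equation}

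\emph{Returns to the interface.} Let $z\in\Gamma$ and $|y-z|\leq s\leq N/M$. Each side of $\Gamma$ contains a ball of radius $cs$ inside $B(z,s)$. By \eqref{eq:gauss}, the process started at $y$ therefore hits $\Gamma$ by time $s^2$ with probability at least $c$. By \eqref{eq:exit}, for a large enough $C$, it hits $\Gamma$ before leaving $B(z,Cs)$ with probability at least $c/2$. Iterating over the radii $s,Cs,C^2s,\dots$, we obtain a constant $\alpha\in(0,1]$ such that, for $|y-z|\leq s_1\leq s_2\leq N/M$,
\begin{equation}\label{eq:return}
\PP_y(Y\text{ leaves }B(z,s_2)\text{ before hitting }\Gamma)\leq C(s_1/s_2)^\alpha .
\end{equation}

Let $\eta_0=1/(10\beta)$, $\eta=\alpha\eta_0/4$ and $k=\lfloor L\min(1,\eta/(2C_1))\rfloor$. Note that $kt\leq n^{1-4\eta_0}$. Let $\tau_1$ be the hitting time of $\Gamma$, and $\tau_{j+1}$ the first time after $\tau_j+kt$ at which $Y\in\Gamma$. Take $s_1=n^{1/2-3\eta_0/2}$ and $s_2=n^{1/2-\eta_0}$. On $\{\tau_j<\infty\}$, outside a conditional probability $Cn^{-2\eta}$, the following three events occur:
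\begin{itemize}
\item $Y_{\tau_j+kt}\in B(Y_{\tau_j},s_1)$, by \eqref{eq:exit};
\item after time $\tau_j+kt$, the process hits $\Gamma$ before leaving $B(Y_{\tau_j},s_2)$, by \eqref{eq:return};
\item it is outside this ball at time $\tau_j+kt+n^{1-\eta_0}$, by \eqref{eq:gauss}.
\end{itemize}
Together they imply $\tau_{j+1}-\tau_j\leq2n^{1-\eta_0}$. So, with $J=\lfloor n^\eta\rfloor$, we have $\tau_{J+1}<\tau_1+n/L$ on $\{\tau_1<\infty\}$, outside a probability $Cn^{-\eta}$. By \eqref{eq:pz}, the probability that $\tau_J<\infty$ and that the attempts at $\tau_1,\dots,\tau_J$ all fail is at most $(1-n^{-\eta/2})^J$, which tends to $0$. On $G_0$, the centres of the attempts made before time $n$ have norm at most $n$. This proves the lemma with $\{\tau_1\leq n-n/L\}$ in place of $A$.

\emph{Late hitting.} If $n-n/L<\tau_1\leq n$, then either $Y_{n-n/L}$ is within $NL^{-1/4}$ of $\Gamma$, or $Y$ travels this distance in time $n/L$. The second event has vanishing probability by \eqref{eq:exit}. So has the first by \eqref{eq:gauss}, since this neighbourhood of $\Gamma$ fills at most a fraction $CL^{-1/4}$ of any ball of radius $N$.
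\end{proof}

\begin{lemma}\label{lem:patch}
Let $m=\lceil\beta\rceil$. There is an integer $K$, depending only on $d,\beta,M$, such that for every $z\in\Gamma$ with $|z|\leq n$ one can find $(S,l)\in\cP_{m,K}$ with
\[
Q(z)\subset S\subset B(z,CR)\cap\{\dist(\cdot,\Gamma)\leq2K\},
\]
and such that $\nu_l$ has constant sign and $|\nu_l|\geq c$ on $\Gamma\cap B(z,N/M)$.
\end{lemma}

\begin{proof}
Choose $l$ so that $\Gamma$ is the graph $y_l=f(y')$ in $B(z,N/M)$. The claim on $\nu_l$ follows. Let $v$ be a lattice point nearest to $z'$, let $s=\lceil R\rceil+1$, and let $F_0(u)=f(v+su)$. The Taylor polynomial $P$ of $F_0$ at $0$, of degree $m-1$, has coefficients bounded by $n^2$. The derivatives of order $m-1$ of $F_0-P$ have H\"older constant at most $M(s/r)^\beta\leq CL^{\beta/D}$. Hence all its derivatives of order less than $m$ are bounded by $CL^{\beta/D}$ on $[-2,2]^D$.

Take a smooth kernel supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,m-1$. Let $G$ be the convolution of $F_0-P$ with this kernel at scale $\eta=L^{-1/D}$. On $[-1,1]^D$,
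\[
|F_0-P-G|\leq CL^{\beta/D}\eta^\beta=C,\qquad\|G\|_{C^m}\leq CL^{\beta/D}\eta^{\beta-m}=CL^{m/D}.
\]
So, for all large $K$, there is $F\in\mathcal N_{m,K}$ with $|F-F_0|\leq C+1$, where $C$ does not depend on $K$. Since $|y_l-f(y')|\leq C$ on $Q(z)$, the set $S$ defined by $v,s,F$ is suitable when $K$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:power}]
Let $\vartheta=\inf_\Gamma|\theta|\geq C_*\eps_n$, with $C_*\geq1$. Let $z$ and $(S,l)$ be as in Lemma~\ref{lem:patch}, and $x\in S$. Apply Lemma~\ref{lem:dynkin} to $u(y)=y_l$. The volume integral is $O(1/N)$. On $\Gamma\cap B(z,N/M)$ the integrand of the surface integral has constant sign. As $\dist(x,\Gamma)\leq2K$, \eqref{eq:gauss} shows that this part has absolute value at least $c\vartheta$, and that the rest of $\Gamma$ contributes $O(e^{-cn})$. Since $N\eps_n\to\infty$, the mean increment $\EE_x(Y_1^l-x_l)$ has constant sign on $S$ and absolute value at least $c\vartheta$.

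By \eqref{eq:gauss}, the centred increments satisfy the hypothesis of \eqref{eq:selfnorm} with $\varsigma=C$. Moreover $u_{m,K}\leq CL$. Thus, with probability at least $1-1/n$, all the pairs given by Lemma~\ref{lem:patch} satisfy
\[
|U(S,l)|\geq c\vartheta V(S)-C\sqrt{LV(S)} .
\]
By Lemma~\ref{lem:thick}, on $A$ and outside an event of vanishing probability, one of them has $\vartheta^2V(S)\geq cC_*^2L$. If $C_*$ is large enough, this pair makes the test \eqref{eq:test} reject.
\end{proof}

\section{The likelihood of a random interface}\label{sec:lower}

This section proves Theorem~\ref{thm:1}(b). We assume that $|\theta|\leq c_*\eps_n$, where $c_*\leq1$ is chosen at the end. In particular $\theta L\to0$.

\subsection{The prior distribution}

Fix $\gamma\in(1,\min(\beta,2))$ as a function of $\beta$, and note that
\[
\omega_n:=L(r/N)^{\gamma-1}\longrightarrow0,\qquad NL(r/N)^\gamma=r\omega_n .
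\]
Let $\psi\colon\RR^D\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]^D$ and supported in $[-1,1]^D$. Let $\pi$ be the law of
\[
f(x)=c_0\sum_{j:\ r\leq2^j\leq N}\Big(\frac{2^j}r\Big)^\gamma\sum_{v\in\ZZ^D}\xi_{j,v}\,\psi(2^{-j}x-v),
\]
where the $\xi_{j,v}$ are independent and uniform on $[-1,1]$. Let $\pi_n$ be the law of the set $\{y_d>f(y')\}$ after the dilation is undone.

The term of index $j$ has derivatives of order $i$ bounded by $Cc_0(2^j/r)^\gamma2^{-ji}$. For $1\leq i<\beta$ we bound $(2^j/r)^\gamma$ by $(2^j/r)^\beta$, and the sum over $j$ is at most $Cc_0N^{1-i}$. The H\"older constants of the derivatives of order $\lceil\beta\rceil-1$ are at most $Cc_0(2^j/r)^\gamma2^{-j\beta}$, and their sum is at most $Cc_0r^{-\beta}$ because $\gamma<\beta$. We fix $c_0$ so small that $f$ is $1$-Lipschitz and $\pi_n$ is carried by $\cS(\beta,M)$. We also have
\begin{equation}\label{eq:sup}
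\|f\|_\infty\leq CN^{\gamma/\beta}=o(N).
\end{equation}

From now on $f$ is a fixed realization, $g$ is distributed according to $\pi$, and $\EE_\pi$ is the expectation over $g$. All bounds are uniform in $f$. The function
\[
H(x)=e^{-|f(x)-g(x)|},\qquad x\in\RR^D,
\]
records where the two interfaces are close.

\begin{lemma}\label{lem:lnd}
Let $x_1,\dots,x_k\in\RR^D$, $\delta_1=N$, and $\delta_i=\min(N,\min_{l<i}|x_i-x_l|)$ for $i\geq2$. Then
\[
\EE_\pi\prod_{i=1}^kH(x_i)\leq C^k\prod_{i=1}^k\min\big(1,(r/\delta_i)^\gamma\big).
\]
\end{lemma}

\begin{proof}
If $\delta_i<4\sqrt D\,r$, bound $H(x_i)$ by $1$. For each other index $i$, choose $j$ with $\delta_i/(4\sqrt D)<2^j\leq\delta_i/(2\sqrt D)$, and $v$ with $|2^{-j}x_i-v|_\infty\leq\frac12$. Then $r\leq2^j\leq N$, and the function $\psi(2^{-j}\cdot-v)$ equals $1$ at $x_i$ and vanishes at $x_1,\dots,x_{i-1}$. Averaging over its coefficient $\xi_{j,v}$ alone leaves the earlier factors unchanged, and bounds $H(x_i)$ by $c_0^{-1}(r/2^j)^\gamma$, whatever the other coefficients are. Do this for the remaining indices in decreasing order.
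\end{proof}

\subsection{A truncated second moment}

Let $\PP^f$ be the law of the SBm with interface $f$. The likelihood of the sample with respect to $\PP_0$ is
\[
Z_f=\prod_{i<n}\big(1+h_f(Y_i,Y_{i+1})\big).
\]
Put $\chi(x)=\int h_f(x,y)h_g(x,y)p_1(y-x)\vd y$. By Lemma~\ref{lem:onestep} and the inequality $w_f(x)w_g(x)\leq H(x')$, there is a constant $C_0$ such that $|\chi(x)|\leq C_0\theta^2w_f(x)H(x')$. Since $h_f$ and $h_g$ are centred,
\[
\tilde p(x,y)=p_1(y-x)\,\frac{(1+h_f(x,y))(1+h_g(x,y))}{1+\chi(x)}
\]
is a transition density. We write $\tP_x$ and $\tE_x$ for the corresponding chain, and omit $x$ when $x=0$. Set
\[
W(y)=C_0\theta^2w_f(y)H(y')\ind_{\{|y|\leq NL\}},\qquad\Xi=\sum_{i<n}W(Y_i).
\]
Let $G_1=\{\max_{i\leq n}|Y_i|\leq NL\}$, which contains $G_0$. For any event $G_f\subset G_1$ that depends on the sample only,
\begin{equation}\label{eq:second}
\EE_0[Z_fZ_g\ind_{G_f}]=\tE\Big[\ind_{G_f}\prod_{i<n}(1+\chi(Y_i))\Big]\leq\tE[e^\Xi\ind_{G_f}].
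\end{equation}

\begin{proposition}\label{prop:second}
If $c_*$ is small enough, there are events $G_f\subset G_1$, depending on the sample only, such that uniformly in $f$,
\[
\PP^f(G_f)\to1\qquad\text{and}\qquad\EE_\pi\tE[e^\Xi\ind_{G_f}]\leq1+o(1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:1}(b)]
Let $\bar Z=\int Z_f\,\pi(\dd f)$ and $Z'=\int Z_f\ind_{G_f}\,\pi(\dd f)$. Proposition~\ref{prop:second} and \eqref{eq:second} give $\EE_0Z'\to1$ and $\EE_0Z'^2\leq1+o(1)$. Hence $Z'\to1$ in $L^2(\PP_0)$. As $\bar Z\geq Z'$ and $\EE_0\bar Z=1$, we get $\EE_0|\bar Z-1|\to0$, which is the claim on total variation.

By \eqref{eq:sup}, $A$ occurs as soon as $\max_iY_i^d>CN^{\gamma/\beta}$ and $\min_iY_i^d<-CN^{\gamma/\beta}$. This event depends on the sample only. Its probability tends to $1$ under $\PP_0$, and therefore under the mixture.
\end{proof}

\subsection{The plane}

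\begin{proof}[Proof of Proposition~\ref{prop:second} for $d=2$]
For $v\in\ZZ$, let $F_v(y)=w_f(y)\ind_{\{|y'-v|\leq1\}}$. This function is bounded by $1$ and has integral $4$. By \eqref{eq:gauss}, $\EE^f_x\sum_{i<n}F_v(Y_i)\leq CL$ for all $x$. Lemma~\ref{lem:kac} with $u=1$ gives $\EE^f\exp(cL^{-1}\sum_{i<n}F_v(Y_i))\leq2$. So, for a large constant $C$, the event
\[
G_f=G_1\cap\Big\{\sum_{i<n}F_v(Y_i)\leq CL^2\text{ for all }|v|\leq NL\Big\}
\]
has $\PP^f$-probability tending to $1$. As $\log H$ is $2$-Lipschitz, on $G_f$ we have
\[
\Xi\leq C\theta^2L^2I,\qquad I=\int_{-2NL}^{2NL}H(x)\vd x .
\]
This bound no longer involves the trajectory. Expand $I^k$, order the $k$ points increasingly and apply Lemma~\ref{lem:lnd}. The first point contributes $4NL(r/N)^\gamma=4r\omega_n$. Since $\gamma>1$, each of the others contributes at most
\[
\int_0^{4NL}\min\Big(1,\Big(\frac r{\min(t,N)}\Big)^\gamma\Big)\vd t\leq Cr .
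\]
Thus $\EE_\pi I^k\leq\omega_nk!\,(Cr)^k$. Because $\theta^2L^2r\leq c_*^2$,
\[
\EE_\pi\tE[e^\Xi\ind_{G_f}]\leq1+\omega_n\sum_{k\geq1}(Cc_*^2)^k,
\]
which tends to $1$ if $c_*$ is small.
\end{proof}

\subsection{Higher dimensions}

Let now $d\geq3$. Two interfaces typically cross along a set of positive dimension, and a bound on $\Xi$ valid for all trajectories of $G_f$ would be too weak. We have to use the dynamics of the chain $\tP$. We first bound its Green function.

Let $P$ and $\widetilde P$ be the transition operators of the Gaussian walk and of this chain, and let $w=w_f+w_g$. We have
\[
\frac{\tilde p(x,y)}{p_1(y-x)}-1=\frac{h_f+h_g+h_fh_g-\chi}{1+\chi}.
\]
By Lemma~\ref{lem:onestep}, the norm of this function in $L^2(p_1(y-x)\vd y)$ is at most $C|\theta|w(x)$. Therefore
\begin{equation}\label{eq:perturb}
|\widetilde Pu(x)-Pu(x)|\leq C|\theta|\,w(x)\Big(\int|u(y)-u(x)|^2p_1(y-x)\vd y\Big)^{1/2}.
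\end{equation}
In particular, the increments of the chain have bounded moments of every order.

\begin{lemma}\label{lem:green}
For all $x,z\in\RR^d$,
\[
\mathcal G(x,z):=\sum_{i<n}\tP_x(|Y_i-z|\leq1)\leq C\br{x-z}^{2-d}.
\]
Consequently, if $F\geq0$ satisfies $F(y)\leq CF(z)$ whenever $|y-z|\leq1$, then for every ball $B(x_1,s)$,
\begin{equation}\label{eq:green}
\tE_x\sum_{i<n}(F\ind_{B(x_1,s)})(Y_i)\leq C\int_{B(x_1,s+1)}\br{x-y}^{2-d}F(y)\vd y .
\end{equation}
\end{lemma}

\begin{proof}
The second claim follows from the first and from
\begin{equation}\label{eq:slow}
F(y)\leq C\int F(z)\ind_{\{|y-z|\leq1\}}\vd z .
\end{equation}
If $|x-z|>n^2$, the inequalities of Minkowski and Markov give
\[
\mathcal G(x,z)\leq Cn\,(n/|x-z|)^{2d}\leq C\br{x-z}^{2-d}.
\]
So $\Lambda=\sup_{x,z}\mathcal G(x,z)\br{x-z}^{d-2}$ is finite.

Let $|x-z|\leq n^2$ and $u(y)=\int_1^\infty p_t(y-z)\vd t$. Then
\[
u(y)\leq C\br{y-z}^{2-d},\qquad|\nabla u(y)|\leq C\br{y-z}^{1-d},\qquad u-Pu\geq c\ind_{\{|\cdot-z|\leq1\}}.
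\]
By \eqref{eq:perturb}, $|\widetilde Pu-Pu|(y)\leq C|\theta|w(y)\br{y-z}^{1-d}$. Since $\tE_x\sum_{i<n}(u-\widetilde Pu)(Y_i)\leq u(x)$, we obtain with \eqref{eq:slow}
\[
c\,\mathcal G(x,z)\leq C\br{x-z}^{2-d}+C|\theta|\Lambda\int\br{x-y}^{2-d}\br{y-z}^{1-d}w(y)\vd y .
\]
The measure $w(y)\vd y$ gives mass at most $Cs^{d-1}$ to any ball of radius $s$. Put $t=\br{x-z}$ and decompose into dyadic annuli. The region $|y-z|\leq t/2$ contributes at most $Ct^{2-d}\log(2t)$ to the integral. The rest of $B(x,2t)$ contributes at most $Ct^{1-d}\cdot t$. The exterior of $B(x,2t)$ contributes at most $Ct^{2-d}$, because $d\geq3$. Hence $\Lambda\leq C+C|\theta|L\Lambda$, and we conclude since $\theta L\to0$.
\end{proof}

The truncation limits the time spent near any single point, at all scales together.

\begin{lemma}\label{lem:hardy}
For a large constant $C$, the event
\[
G=G_1\cap\Big\{\sum_{i<n}\br{Y_i-z}^{-2}\leq CL\text{ for all }z\in\RR^d\Big\}
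\]
satisfies $\PP^f(G)\to1$, uniformly in $f$.
\end{lemma}

\begin{proof}
On $G_1$ the bound is trivial for $|z|>n$, and moving $z$ to a nearest lattice point changes the sum by a bounded factor. So it suffices to consider $z\in\ZZ^d$ with $|z|\leq2n$. Let $F(y)=\br{y-z}^{-2}\ind_{\{|y|\leq NL\}}$ and $u(y)=\br{y-z}^{-1/2}$. By \eqref{eq:gauss}, and since $2<5/2<d$,
\[
\EE^f_x\sum_{i<n}(Fu)(Y_i)\leq u(x)+C\int\br{x-y}^{2-d}\br{y-z}^{-5/2}\vd y\leq Cu(x).
\]
Lemma~\ref{lem:kac} with $u_0=cn^{-1/2}$ gives $\EE^f\exp(c\sum_{i<n}F(Y_i))\leq C\sqrt n$. Markov's inequality and a union bound end the proof.
\end{proof}

Next we isolate the places where $f$ and $g$ are unusually close. Let $K\geq1$ be a parameter; the constants $c,C$ below do not depend on it. Consider the balls $B(v,s)\subset\RR^D$ with $v\in\ZZ^D$, $|v|\leq n$, $s\in\{1,2,4,\dots\}$ and $s\leq N$. There are at most $n^d$ of them. Call such a ball \emph{heavy} if
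\[
s^{-D}\int_{B(v,s)}H(x)\vd x>(KR/s)^\gamma .
\]
Go through the heavy balls by increasing radius, and keep a ball if its double is disjoint from the doubles of those already kept. Every heavy ball $B(v,s)$ then has the centre of a kept ball within distance $4s$ of $v$. Let $\cZ\subset\RR^d$ be the set of points $(v,f(v))$, where $v$ is the centre of a kept ball. This set depends only on $f$ and $g$.

\begin{lemma}\label{lem:heavy}
There is a constant $C_2$ such that $\pi(|\cZ|\geq j)\leq(C_2K^{-\gamma})^{jL}$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Let $k=\lceil L\rceil$, and let $B_1,\dots,B_j$ be balls of our family with radii $s_1,\dots,s_j$ and disjoint doubles. Expand $\prod_l(\int_{B_l}H)^k$ as an integral over $jk$ points and apply Lemma~\ref{lem:lnd}. A point $x\in B_l$ is at distance at least $s_l$ from the other balls. So its number $\delta$ is at least $\min(s_l,\dist(x,E))$, where $E$ is the set of the fewer than $k$ earlier points of $B_l$. Put $t=s_lk^{-1/D}$. Since $\gamma<2\leq D$,
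\[
\int_{B_l}\Big(\frac r{\min(s_l,\dist(x,E))}\Big)^\gamma\vd x
\leq Cs_l^D\Big(\frac rt\Big)^\gamma+k\int_{|x|\leq t}\Big(\frac r{|x|}\Big)^\gamma\vd x
\leq Cs_l^D\Big(\frac R{s_l}\Big)^\gamma,
\]
whatever $E$ is. Integrating the points in reverse order, we find
\[
\EE_\pi\prod_{l\leq j}\Big(s_l^{-D}\int_{B_l}H\Big)^k\leq\prod_{l\leq j}\big(C(R/s_l)^\gamma\big)^k .
\]
So the $j$ balls are all heavy with probability at most $\min(1,CK^{-\gamma})^{jk}\leq(CK^{-\gamma})^{jL}$. There are at most $e^{djL}$ ways to choose them.
\end{proof}

Each point of $\cZ$ thus costs a large power of $n$ under the prior. The last lemma shows that it gains only a fixed power of $n$ in the second moment.

\begin{lemma}\label{lem:blocks}
There are constants $c_3,C_3$ such that, if $K\theta^2R\leq c_3$, then for all $f$ and $g$,
\[
\tE[e^{2\Xi}\ind_G]\leq C\exp(C_3L|\cZ|).
\]
\end{lemma}

\begin{proof}
Define the $1$-Lipschitz function
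\[
\lambda(x)=\max\Big(1,\frac{\min(N,\dist(x,\cZ))}{100d}\Big).
\]
Fix $x\in\RR^d$, write $\lambda=\lambda(x)$, and let $B$ be the closed ball with centre $x$ and radius $\lambda$.

\emph{The overlap in $B$ is small.} We claim that
\begin{equation}\label{eq:kato}
\tE_{x_0}\sum_{i<n}(W\ind_B)(Y_i)\leq CK\theta^2R\qquad\text{for all }x_0\in B .
\end{equation}
We may assume that $B$ meets $\{|y|\leq NL\}$. By \eqref{eq:green}, the left side is at most $C\theta^2I$, where
\[
I=\int_{B(x,2\lambda)}\br{y-x_0}^{2-d}w_f(y)H(y')\vd y .
\]
If $\lambda=1$, then $I\leq C$. If $|x_d-f(x')|\geq5\lambda$, then $w_f\leq e^{-\lambda}$ on $B(x,2\lambda)$, and $I\leq C\lambda^2e^{-\lambda}\leq C$. In the remaining case, let $v_0$ be a lattice point nearest to $x_0'$. Integration in $y_d$ gives
\[
I\leq C\sum_{s\in\{1,2,4,\dots\},\ s\leq4d\lambda}s^{1-D}\int_{B(v_0,s)}H .
\]
These balls belong to our family, as $4d\lambda\leq N$ and $|v_0|\leq n$. If one of them were heavy, the centre $v$ of a kept ball would satisfy $|v-x'|\leq17d\lambda$. We would then have $|x-(v,f(v))|\leq5\lambda+34d\lambda$, whereas $\dist(x,\cZ)\geq100d\lambda$ because $\lambda>1$. So none is heavy, and since $\gamma>1$,
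\[
I\leq C\sum_{s\in\{1,2,4,\dots\}}s\min\big(1,(KR/s)^\gamma\big)\leq CKR .
\]
This proves \eqref{eq:kato}.

\emph{One block.} Start the chain at $x$. Let $\zeta$ be the minimum of $n$ and of the exit time of $B$, and set
\[
\mathsf a=2\sum_{i<\zeta}W(Y_i),\qquad\mathsf b=\min(1,\zeta/\lambda^2).
\]
By \eqref{eq:kato} and Lemma~\ref{lem:kac}, $\tE_xe^{\mathsf a}\leq(1-Cc_3)^{-1}$ when $c_3$ is small. For $\varphi(y)=|y-x|^2$, \eqref{eq:perturb} gives $\widetilde P\varphi-\varphi\leq d+C|\theta|\lambda w$ on $B$. Also $\tE_x\sum_{i<n}(w\ind_B)(Y_i)\leq C\lambda$ by \eqref{eq:green}. With $t=\lfloor\lambda^2/(4d)\rfloor<n$, it follows that
\[
\lambda^2\,\tP_x(\zeta\leq t)\leq\tE_x\varphi(Y_{\zeta\wedge t})\leq d\,t+C|\theta|\lambda^2\leq\lambda^2/2 .
\]
So $\mathsf b\geq1/(4d)$ with probability at least $1/2$. As $e^{\mathsf a-\mathsf b}\leq e^{-\mathsf b}+e^{\mathsf a}-1$, we can fix $c_3$ so that
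\begin{equation}\label{eq:block}
\tE_xe^{\mathsf a-\mathsf b}\leq1\qquad\text{for all }x .
\end{equation}

\emph{All blocks.} Cut the trajectory into successive blocks of this kind, each starting where the previous one ends, with variables $\mathsf a_j,\mathsf b_j$. The sums below run over the blocks that start before time $n$. Their number is a bounded stopping time, so \eqref{eq:block} and the strong Markov property give $\tE\exp\sum_j(\mathsf a_j-\mathsf b_j)\leq1$. Clearly $2\Xi\leq\sum_j\mathsf a_j$. During a block started at $x$ we have $\lambda(Y_i)\leq2\lambda(x)$, and only the last block can go beyond time $n$. Hence
\[
\sum_j\mathsf b_j\leq1+4\sum_{i<n}\lambda(Y_i)^{-2}\leq C+C\sum_{z\in\cZ}\sum_{i<n}\br{Y_i-z}^{-2}.
\]
On $G$, this is at most $C+C_3L|\cZ|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second} for $d\geq3$]
Take $G_f=G$. Choose $K$ with $C_2K^{-\gamma}\leq e^{-C_3-1}$, and then $c_*$ with $Kc_*^2\leq c_3$. Since $\theta^2R\leq c_*^2$, Lemmas~\ref{lem:heavy} and~\ref{lem:blocks} give
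\[
\EE_\pi\tE[e^{2\Xi}\ind_G]\leq C\sum_{j\geq0}e^{-jL}\leq C .
\]
By \eqref{eq:green} and Lemma~\ref{lem:lnd} with $k=1$,
\[
\EE_\pi\tE\,\Xi\leq C\theta^2\Big(\frac rN\Big)^\gamma\int_{|y'|\leq2NL}\br{y'}^{1-D}\vd y'\leq C\theta^2r\omega_n\longrightarrow0 .
\]
We conclude with the inequality $e^\Xi\leq1+\sqrt\Xi\,e^\Xi$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{The optimal power on the line}\label{sec:line}

Let $d=1$, and let $\PP_{\theta,z}$ be the law of the SBm with $\Omega=(z,\infty)$. The transition density is explicit \cite{lejay,lmt}. If the barrier of $Y$ is at $b=Nz$, the likelihood of the sample is
\[
Z(\theta,b)=\prod_{i<n}\big(1+\theta h(Y_i-b,Y_{i+1}-b)\big),\qquad h(x,y)=\sgn(y)e^{-2(xy)^+}.
\]
Let $\Phi$ be the standard normal distribution function, and set
\[
I(x)=\int h(x,y)^2p_1(y-x)\vd y,\qquad
\mu=\int I(x)\vd x=\sqrt{\frac2\pi}\Big(1+\frac{\log(1+\sqrt2)}{\sqrt2}\Big).
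\]
The constant $\mu$ is the information per unit of local time found in \cite{lmt}. Let $\ell^z$ be the local time at level $z$ and time $1$ of a standard Brownian motion $B$. It is distributed as $(|B_1|-|z|)^+$, so that for $\kappa\neq0$,
\[
\Psi(\kappa,z):=\PP(\kappa^2\mu\,\ell^z>1)=2\Phi\Big(-|z|-\frac1{\kappa^2\mu}\Big).
\]

\begin{theorem}\label{thm:2}
For $\kappa\neq0$, let $\theta_n=\kappa n^{-1/4}\sqrt{\log n}$.
\begin{itemize}
\item[\rm(a)] There are tests with $\PP_0(T_n=1)\to0$ and $\liminf_n\PP_{\theta_n,z}(T_n=1)\geq\Psi(\kappa,z)$ for all $\kappa\neq0$ and all $z\in\RR$.
\item[\rm(b)] If $\PP_0(T_n=1)\to0$, then for every $\kappa\neq0$ and every bounded interval $J$,
\[
\limsup_{n\to\infty}\int_J\PP_{\theta_n,z}(T_n=1)\vd z\leq\int_J\Psi(\kappa,z)\vd z .
\]
\end{itemize}
\end{theorem}

\begin{proof}
We first show that, if $\theta_n'/\theta_n\to1$ and $e_n=b_n-Nz\to0$, then under $\PP_{\theta_n,z}$
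\begin{equation}\label{eq:loglik}
\frac{\log Z(\theta_n',b_n)}L\xrightarrow[n\to\infty]{\text{law}}\frac{\kappa^2\mu\,\ell^z}2 .
\end{equation}
The density of $Y_i$ is at most $2p_i$. Hence
\begin{equation}\label{eq:L1}
\EE\sum_{i<n}|F(Y_i)|\leq\|F\|_\infty+CN\|F\|_1 .
\end{equation}
Put $h_i=h(Y_i-b_n,Y_{i+1}-b_n)$. Given $Y_i-Nz=x$, the mean of $h_i^2$ is $(1+O(\theta_n))I(x-e_n)$, and the mean of $h_i$ is $\theta_nI_n(x)$, where
\[
I_n(x)=\int h(x-e_n,y-e_n)h(x,y)p_1(y-x)\vd y .
\]
The functions $I_n$ and $I(\cdot-e_n)$ are bounded by $1$, and they tend to $I$ in $L^1$ by continuity of translations. By \eqref{eq:L1}, the martingale parts of $\sum h_i$ and $\sum h_i^2$ have variance $O(N)$. Expanding the logarithm and using $\theta_n^2=\kappa^2L/N$, we get
\[
\log Z(\theta_n',b_n)=\frac{\kappa^2L}{2N}\sum_{i<n}I(Y_i-Nz)+o_{\PP}(L).
\]
The function $I$ is even, and the law of $|X-z|$ does not depend on $\theta$ \cite{harrison}. So \eqref{eq:loglik} follows from Theorem~\ref{thm:jacod}.

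(a) Consider the pairs $(\theta',b)$ with $\theta'\sqrt{N/L}\in L^{-1}\ZZ\cap[-L,L]$, $|\theta'|<1$ and $b\in L^{-1}\ZZ\cap[-NL,NL]$. There are at most $CNL^4$ of them. Reject if $Z(\theta',b)>NL^5$ for one such pair. By Markov's inequality, the level is at most $C/L$. Since $\log(NL^5)/L\to1/2$, the claim follows from \eqref{eq:loglik} for the pair nearest to $(\theta_n,Nz)$.

(b) Write $Z_z=Z(\theta_n,Nz)$, $E_z=\{Z_z\leq N/L^2\}$ and $Z'=\int_JZ_z\ind_{E_z}\vd z$. For all $z$ and $\tilde z$, we have $\EE_0[Z_zZ_{\tilde z}\ind_{E_z}]\leq N/L^2$. So the pairs with $|z-\tilde z|\leq L/N$ contribute at most $2|J|/L$ to $\EE_0Z'^2$. For the other pairs, every point is at distance at least $L/2$ from $Nz$ or from $N\tilde z$. As $|h|\leq1$ and $\int|h(x,y)|p_1(y-x)\vd y=2\Phi(-|x|)$, successive conditioning gives
\[
\EE_0[Z_zZ_{\tilde z}]\leq\big(1+2\Phi(-L/2)\big)^n\longrightarrow1 .
\]
Thus $\EE_0Z'^2$ is bounded, and $\EE_0[T_nZ']\to0$ by the Cauchy--Schwarz inequality. Finally,
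\[
\int_J\PP_{\theta_n,z}(T_n=1)\vd z\leq\EE_0[T_nZ']+\int_J\PP_{\theta_n,z}(E_z^c)\vd z .
\]
By \eqref{eq:loglik}, the last integrand tends to $\Psi(\kappa,z)$, because $\ell^z$ has no atom in $(0,\infty)$.
\end{proof}

\section{An example of application: habitats with an unknown border}\label{sec:appl}

Two practical questions are discussed in \cite[Section~5]{lmt}, for a motion on the line and a border at a known point. Both can now be treated in the plane, without a map of the habitats. We assume that an upper bound on the diffusivity is known, and choose the units so that it equals $1$.

\subsection{Is there a border at all?}

Suppose that the animal meets no barrier. By Proposition~\ref{prop:level}, the test \eqref{eq:test} keeps its level even if the animal responds to its environment through an unknown bounded drift and an unknown, possibly random or discontinuous, diffusivity. Suppose instead that it meets a border with bounded curvature ($\beta=2$) and prefers one side. By Theorem~\ref{thm:1}, this preference is detected when $|\theta|\geq C_*n^{-1/8}/\log n$, and no method can guarantee detection when $|\theta|\leq c_*n^{-1/8}/\log n$. For a known straight border, the problem reduces to that of \cite{lmt}, where the order is $n^{-1/4}$. Up to logarithms, not knowing the border squares the number of observations required.

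\subsection{Which operator drives the motion?}

Let the diffusivity $a$ take its values in $[1/M,1]$ and be Lipschitz on each side of an unknown interface, across which it has a jump of constant sign. The two usual models have generators
\[
\tfrac12a\Delta\qquad\text{and}\qquad\tfrac12\nabla\cdot(a\nabla\,\cdot\,),
\]
and they give the same local quadratic variation. In the first model $X$ is a martingale, so Proposition~\ref{prop:level} applies. The second is \eqref{eq:gen} with $\rho=1$, so Proposition~\ref{prop:power} applies as soon as the jump is at least $2C_*\eps_n$ along $\Gamma$. Choosing the second model when $T_n=1$ is therefore a consistent rule on $A$, and it requires no estimate of $a$ or of $\Gamma$. We do not claim that $\eps_n$ is optimal for this second problem, where the quadratic variation helps to locate the interface.

\section{Conclusion}\label{sec:concl}

We have found, in every dimension, the order of the smallest skewness that one sampled trajectory can reveal when the interface is unknown. For $d\geq2$, the power of $n$ is set by the regularity of the interface alone, and the dimension enters only through a logarithm, which reflects the thick points of the trajectory. One consequence of Theorem~\ref{thm:1}(b) is that no estimator of $\theta$ can have an error $o(\eps_n)$ on $A$ uniformly over the model. The rate $n^{1/4}$ of the known barrier is thus out of reach in this uniform sense.

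For $d\geq2$ the constants $c_*$ and $C_*$ do not match, and the existence of a sharp constant is left open. When $\beta$ and $M$ are known, one family $\cP_{m,K}$ suffices, so the test uses polynomially many statistics. The degree of this polynomial is large, and a practical implementation would need further work.

\section{Appendix}

We state here the three published results used above, in the cases that we need.

\begin{theorem}[\cite{sturm} and \cite{cks}]\label{thm:heat}
Let $a,\rho\colon\RR^d\to[1/M,M]$ be measurable. The form $\frac12\int a|\nabla u|^2\vd x$ on $L^2(\rho\vd x)$ is associated with a conservative strong Markov process with continuous paths, which can be started at every point. Its heat kernel $\bar q_t(x,y)$ with respect to $\rho\vd y$ is symmetric and continuous, and \eqref{eq:gauss} holds for all $t>0$ with constants that depend only on $d$ and $M$. If $a=\rho$, then for every $\eta>0$,
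\[
\bar q_t(x,y)\leq C(d,M,\eta)\,p_{(1+\eta)t}(y-x).
\]
\end{theorem}

The hypotheses of these references (volume doubling, and the Poincar\'e and Nash inequalities) are inherited from the Lebesgue measure. The last bound holds because the intrinsic distance of the form is the Euclidean one when $a=\rho$.

\begin{theorem}[\cite{kt}]\label{thm:entropy}
For $0<\eta\leq1$, the unit ball of $C^m([-1,1]^D)$ has an $\eta$-net for the uniform norm with at most $\exp(C(D,m)\,\eta^{-D/m})$ elements.
\end{theorem}

\begin{theorem}[Theorem 1.1 in \cite{jacod}]\label{thm:jacod}
Let $B$ be a real Brownian motion, $z\in\RR$, and $F$ a bounded integrable function. Then
\[
\frac1{\sqrt n}\sum_{i<n}F\big(\sqrt n(B_{i/n}-z)\big)\xrightarrow[n\to\infty]{\text{prob.}}\ell^z\int F(x)\vd x .
\]
\end{theorem}

\end{document}
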